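\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\rp}{\mathbb R_{+}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\ko}{\mathcal K^n_{(0)}}
\newcommand{\kp}{\mathcal K^n_{+}}
\newcommand{\on}{\operatorname{O}(n)}
\newcommand{\gl}{\operatorname{GL}(n)}
\newcommand{\oZ}{\mathrm Z}
\newcommand{\oC}{\mathrm C}
\newcommand{\bT}{\mathbf T}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Measure-valued valuations and dual curvature measures]{Measure-valued valuations on convex bodies and dual curvature measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

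\begin{abstract}
All weak$^*$ continuous, locally determined, rotation equivariant, homogeneous, measure-valued maps on convex bodies containing the origin in their interiors are determined. Translation invariance is not assumed. An axiomatic characterization of the dual curvature measures is obtained.
\end{abstract}

\subjclass[2020]{52B45, 52A20, 52A30}
\keywords{Convex bodies; measure-valued valuation; dual curvature measure}

\maketitle

\section{Introduction}

Hadwiger's characterization of the intrinsic volumes \cite{Hadwiger} has a local counterpart, Schneider's characterization of the area measures \cite{Schneider75}. Both theorems depend on translation invariance. Many measures now studied in convex geometry lack this invariance. Prominent among them are the dual curvature measures of Huang, Lutwak, Yang, and Zhang \cite{HLYZ}, which localize Lutwak's dual intrinsic volumes \cite{Lutwak} and are the subject of the dual Minkowski problem.

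The same paper \cite{HLYZ} introduced a second localization, the dual area measures. Ib\'a\~nez-Marcos, Ludwig, Tradacete, and Villanueva \cite{ILTV} recently showed that, up to a factor, these are the only non-negative, weak$^*$ continuous, locally determined, rotation equivariant, homogeneous valuations on star bodies. Dual curvature measures involve normal vectors and are not defined on general star bodies. Their natural domain is the space $\ko$ of convex bodies in $\R^n$, $n\ge2$, that contain the origin in their interiors.

We solve the corresponding classification problem on $\ko$. Let $M(\sn)$ be the space of signed Radon measures on the unit sphere, and let $h_K$ and $\rho_K$ be the support and radial functions of $K$. A map $\oZ\colon\ko\to M(\sn)$ is \emph{locally determined} if $\oZ(K)$ and $\oZ(L)$ have the same restriction to every open set on which $h_K=h_L$. It is a \emph{valuation} if
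\[
\oZ(K\cup L)+\oZ(K\cap L)=\oZ(K)+\oZ(L)
\]
whenever $K\cup L$ is convex. It is \emph{rotation equivariant} if $\oZ(\vartheta K)=\vartheta_*\oZ(K)$ for $\vartheta\in\on$, and \emph{$q$-homogeneous} if $\oZ(tK)=t^q\oZ(K)$ for $t>0$. If $u$ is an outer unit normal of $K$ at $x$, we write
\[
x=\langle x,u\rangle(u+s\,w),\qquad s\in\rp=[0,\infty),\quad w\in u^\perp,\quad |w|=1,
\]
so that $s$ is the tangent of the angle between $x$ and $u$.

\begin{theorem}\label{th:main}
Let $q\in\R$. A map $\oZ\colon\ko\to M(\sn)$ is weak$^{\,*}$ continuous, locally determined, rotation equivariant, and $q$-homogeneous if and only if there are $c\in\R$, continuous functions $a_0,\dots,a_{n-2}\colon\rp\to\R$, and locally Lipschitz functions $b_0,\dots,b_{n-2}\colon\rp\to\R$, with $a_j(0)=b_j(0)=0$, such that
\begin{multline}\label{eq:main}
\langle\oZ(K),g\rangle=c\int_\sn g\,h_K^q\d\sigma\\
+\sum_{j=0}^{n-2}\int_{\R^n\times\sn}\langle x,u\rangle^{q-j}\big\langle a_j(s)g(u)w-b_j(s)\nabla g(u),\,\bT_j(K,\mathrm d(x,u))\,w\big\rangle
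\end{multline}
for all $K\in\ko$ and $g\in C^1(\sn)$. The data $c,a_j,b_j$ are unique, and $\oZ$ is a valuation.
\end{theorem}

\noindent
Here, $\sigma$ is spherical Lebesgue measure, $\bT_j(K,\cdot)$ is a matrix-valued version of the $j$-th support measure (see Subsection \ref{ss:tensor}), and the integrand is zero where $s=0$. Proposition \ref{p:construction} decides which of these valuations are non-negative. The regularity classes are exact. In particular, some of the valuations do not come from a continuous differential form on the normal cycle.

We call $\oZ$ \emph{facet supported} if, for every polytope $\Pi\in\ko$, the measure $\oZ(\Pi)$ is concentrated on the outer unit normals of the facets of $\Pi$.

\begin{theorem}\label{th:facet}
A map $\oZ\colon\ko\to M(\sn)$ is weak$^{\,*}$ continuous, locally determined, rotation equivariant, $q$-homogeneous, and facet supported if and only if there is a continuous function $f\colon\rp\to\R$ such that
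\[
\langle\oZ(K),g\rangle=\int_\sn g(\nu_K(v))\,f(s_K(v))\,\rho_K(v)^q\d\sigma(v)
\]
for all $K\in\ko$ and $g\in C(\sn)$.
\end{theorem}

\noindent
Here, $\nu_K(v)$ is the outer unit normal at $\rho_K(v)v$, which is unique for almost every $v$, and $s_K(v)$ is the tangent of the angle between $v$ and $\nu_K(v)$. The choice $f=1/n$ defines the $q$-th dual curvature measure $\tilde C_q$. Multiples of powers of $1+s^2$ give the $L_p$ dual curvature measures of \cite{LYZ}. The measure $\tilde C_q$ is singled out by the requirement that its total mass belong to the theory of star bodies.

\begin{theorem}\label{th:char}
Let $q\in\R$. A map $\oZ\colon\ko\to M(\sn)$ is a constant multiple of $\tilde C_q$ if and only if it is weak$^{\,*}$ continuous, locally determined, rotation equivariant, $q$-homogeneous, and facet supported, and its total mass extends to a continuous valuation on star bodies.
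\end{theorem}

\noindent
Here, star bodies have positive continuous radial functions and carry the radial metric. Theorem \ref{th:orlicz} is a version without homogeneity.

The closest earlier results on convex bodies assume more symmetry. Haberl and Parapatits \cite{HP} characterized $L_p$ surface area measures by their behavior under $\operatorname{SL}(n)$. Hug and Schneider \cite{HS} classified local tensor valuations, which are polynomial under translations. Translation invariant, locally determined maps were studied by Schuhmacher and Wannerer \cite{SW} and by Knoerr \cite{KnoerrArea}. Knoerr showed that continuity and locality imply the valuation property, and that the $\gl$-smooth translation invariant maps are given by differential forms (see \cite{KnoerrPoly,KnoerrInt} for convex functions). For related scalar-valued results, see \cite{Alesker99,CLM,Klain,TV17,TV18,Vi}. To our knowledge, no characterization of the dual curvature measures of general index was known.

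As in \cite{Alesker01,KnoerrArea}, we regularize by averaging over $\gl$. Without translation invariance there is no polynomial expansion under Minkowski addition to work with. Instead, we paste many copies of a small piece of a body onto a ball and show that the regularized map sees only osculating ellipsoids. Its dependence on curvature is then found by the oscillation argument from the theory of null Lagrangians \cite{BCO}.

Section \ref{s:prelim} fixes notation. The regularization is carried out in Section \ref{s:reg}, and the valuations \eqref{eq:main} are constructed in Section \ref{s:constr}. Section \ref{s:class} completes the proof of Theorem \ref{th:main}. Section \ref{s:dual} contains the proofs of Theorems \ref{th:facet} and \ref{th:char} and the version of Theorem \ref{th:main} for radial locality. A computation is deferred to Appendix \ref{app}.

\section{Notation and Preliminaries}\label{s:prelim}

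Throughout, $d=n-1$ and $B$ is the Euclidean unit ball. We write $\nabla$ for covariant differentiation on $\sn$ and $\|\cdot\|$ for the variation norm. A \emph{cap} is an open geodesic ball in $\sn$ of radius less than $\pi/2$. For standard facts on convex bodies we refer to \cite{Schneider}.

\subsection{Convex bodies}
For $R\ge1$, the set $\mathcal K(R)$ of bodies with $R^{-1}B\subset K\subset RB$ is compact in the Hausdorff metric. Let $\kp$ be the set of $K\in\ko$ for which $h=h_K$ is smooth on $\sn$ and $W=\nabla^2h+hI$ is positive definite. The bodies in $\kp$ with real analytic support function are dense in $\ko$.

For $K\in\kp$, the boundary point with normal $u$ is $x(u)=hu+\nabla h$. We set
\[
p=\frac{\nabla h}{h}=s\,w,\qquad A=\frac Wh=I+\nabla^2\log h+p\otimes p,
\]
and call $(h,p,A)$ the \emph{jet} of $K$ at $u$. Let $t>0$, $p\in u^\perp$, and let $A$ be positive definite on $u^\perp$. By Euler's relations for the $2$-homogeneous function $h^2$, exactly one centered ellipsoid has jet $(t,p,A)$ at $u$, namely
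\begin{equation}\label{eq:ellipsoid}
E=t\,\big((u+p)\otimes(u+p)+A\big)^{1/2}B .
\end{equation}
If $K$ has this jet at $u$, we say that $E$ \emph{osculates} $K$ at $u$. For singular $A\ge0$, formula \eqref{eq:ellipsoid} gives a lower-dimensional ellipsoid whose support function is smooth near $u$ and has the given jet.

\subsection{Local maps}\label{ss:local}
For brevity, $\oZ\colon\ko\to M(\sn)$ is called \emph{local} if it is weak$^*$ continuous and locally determined. In this case the Uniform Boundedness Principle gives
\begin{equation}\label{eq:bounded}
\sup\{\|\oZ(K)\|:K\in\mathcal K(R)\}<\infty .
\end{equation}
Hence $\langle\oZ(K),g\rangle$ is jointly continuous in $K\in\ko$ and $g\in C(\sn)$.

Local maps can be evaluated on pieces of bodies. Let $U$ be a cap, and let $h$ be smooth near $\overline U$ with $W>0$, $h\ge R^{-1}$, and $|x|\le R$ on $\overline U$. The $1$-homogeneous extension of $h$ is convex on the cone over $\overline U$, and its gradient is $x$. Thus $\conv(x(\overline U)\cup R^{-1}B)\in\mathcal K(R)$ has support function $h$ on $U$. We denote the restriction to $U$ of its image under $\oZ$ by $\oZ(h)$. This measure obeys the bound \eqref{eq:bounded}. For $g\in C_c(U)$, the number $\langle\oZ(h),g\rangle$ is continuous under convergence of $h$ in $C^1(\overline U)$.

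\subsection{Tensorial support measures}\label{ss:tensor}
For a symmetric operator $A$ on a $d$-dimensional Euclidean space, let $e_j=e_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues. The Newton operators are $T_0=I$ and $T_j=e_jI-AT_{j-1}$. They satisfy
\begin{equation}\label{eq:traces}
\tr T_j=(d-j)e_j,\qquad \tr(AT_j)=(j+1)e_{j+1},\qquad T_d=0 .
\end{equation}
For a unit vector $w$ and $0\le j\le d-1$, put
\[
P_j(A,w)=\langle T_j(A)w,w\rangle,\qquad Q_j(A,w)=\langle AT_j(A)w,w\rangle .
\]
These are non-negative if $A\ge0$. With $P_d=Q_{-1}=0$, we have
\begin{equation}\label{eq:PQ}
e_j=P_j+Q_{j-1}\qquad(0\le j\le d).
\end{equation}
In particular, $Q_{d-1}=\det A$. If $A$ is diagonal, with entries $A_1,\dots,A_d$, in an orthonormal basis beginning with $w$, then
\begin{equation}\label{eq:diag}
P_j=e_j(A_2,\dots,A_d),\qquad Q_j=A_1\,e_j(A_2,\dots,A_d).
\end{equation}
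These $2d$ polynomials form a basis of the multi-affine polynomials in $A_1,\dots,A_d$ that are symmetric in $A_2,\dots,A_d$. From now on, sums over $j$ run from $0$ to $d-1$.

The normal cycle $N(K)$ is the current of integration over the oriented Lipschitz manifold of pairs $(x,u)$ such that $u$ is an outer unit normal of $K$ at $x$. It is a valuation, it depends weakly continuously on $K$, and its mass is bounded on $\mathcal K(R)$; see \cite{Zahle} and \cite[Section 4]{HS}. Its restriction to $\R^n\times\omega$, for open $\omega$, depends only on $h_K|_\omega$. We define the matrix-valued measure $\bT_j(K,\cdot)$ by letting $\langle\bT_j(K,\cdot)y,z\rangle$, for $y,z\in\R^n$, be integration over $N(K)$ of the form
\[
\frac1{j!\,(d-1-j)!}\,\langle y,\mathrm du\rangle\wedge\det\big(u,z,\mathrm dx\,[j],\mathrm du\,[d-1-j]\big),
\]
where brackets indicate repeated arguments. This is a variant of the local Minkowski tensors of \cite{HS}. It is a weak$^*$ continuous valuation and shares the locality of $N(K)$. For $K\in\kp$ we have $\mathrm dx=W\,\mathrm du$, and diagonalizing $W$ gives
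\begin{equation}\label{eq:Tsmooth}
\int f\d\bT_j(K,\cdot)=\int_\sn f(x(u),u)\,T_j(W)\d\sigma(u).
\end{equation}

\section{Regularization of local maps}\label{s:reg}

In this section $\oZ$ is a local map, not necessarily homogeneous. For $\gamma\in\gl$, let $\hat\gamma(v)=\gamma^tv/|\gamma^tv|$. For $\varphi\in C_c^\infty(\gl)$, define
\[
\oZ_\gamma(K)=\hat\gamma_*\oZ(\gamma K),\qquad \oZ^\varphi(K)=\int_{\gl}\oZ_\gamma(K)\,\varphi(\gamma)\d\gamma,
\]
where the integral is taken in the weak$^*$ sense with respect to Haar measure. Since $h_{\gamma K}=h_K\circ\gamma^t$, these maps are local. The invariance of Haar measure gives, for $\kappa\in\gl$,
\begin{equation}\label{eq:shift}
\hat\kappa_*\oZ^\varphi(\kappa K)=\oZ^{\varphi_\kappa}(K),\qquad\text{where }\varphi_\kappa(\gamma)=\varphi(\gamma\kappa^{-1}).
\end{equation}

\begin{proposition}\label{p:density}
For every $\varphi\in C_c^\infty(\gl)$ there is a smooth function $\Lambda$ on the space of jets such that $\oZ^\varphi(K)=\Lambda(u,h,p,A)\,\sigma$ for every $K\in\kp$.
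\end{proposition}

\begin{proof}
\emph{Step 1: ellipsoids.} Apply \eqref{eq:shift} with $K=B$ and $\kappa=\vartheta\in\on$, and average over $\vartheta$. This gives
\[
\langle\oZ^\varphi(B),g\rangle=\int_{\gl}\int_\sn\int_{\on}g(\vartheta v)\,\varphi(\gamma\vartheta^{-1})\d\vartheta\d\oZ_\gamma(B)(v)\d\gamma .
\]
The innermost integral equals $\int g(u)k(\gamma,u,v)\d\sigma(u)$, where $k$ is a constant multiple of the mean of $\varphi(\gamma\vartheta^{-1})$ over $\{\vartheta:\vartheta v=u\}$. The function $k$ is smooth and compactly supported. It depends smoothly on $\kappa$ if $\varphi$ is replaced by $\varphi_\kappa$. Hence, by \eqref{eq:shift}, for centered ellipsoids $E$ the measure $\oZ^\varphi(E)$ has a density $\lambda(E,u)$ that is smooth in $(E,u)$.

By \eqref{eq:ellipsoid}, it remains to show that $\oZ^\varphi(K)$ has density $\lambda(E_u,u)$, where $E_u$ osculates $K$ at $u$.

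\emph{Step 2: pasting.} Let $\psi\in C_c^\infty(\gl)$, and suppose that $B$ osculates $K\in\kp$ at $u_0$. Let $D_\delta$ be the cap of radius $\delta$ about $u_0$, and fix $0<\varepsilon\le1/2$. Choose cut-off functions $\chi_\delta\in C_c^\infty(D_\delta)$ that equal $1$ on $D_{(1-\varepsilon)\delta}$ and whose derivatives of order $m\le2$ are $O(\delta^{-m})$. Then $f_\delta=\chi_\delta\,(h_K-1)$ tends to $0$ in $C^2$ as $\delta\to0$.

Fix a cap $V$ about $u_0$. On the hemisphere centered at $u_0$, fix a continuous map $v\mapsto\vartheta_v\in\on$ with $\vartheta_vu_0=v$. For small $\delta$ there are $N\ge c_0\delta^{-d}$ points $v_i$ such that, with $\vartheta_i=\vartheta_{v_i}$, the caps $\vartheta_iD_\delta$ are disjoint subsets of $V$. Here $c_0>0$ depends only on $V$. The functions
\[
1+f_\delta\qquad\text{and}\qquad 1+\sum_{i=1}^Nf_\delta\circ\vartheta_i^{-1}
\]
are support functions of bodies $K_\delta,L_\delta\in\kp$, and both bodies converge to $B$. The support functions of $L_\delta$ and $\vartheta_iK_\delta$ agree on $\vartheta_iD_\delta$. Thus \eqref{eq:shift} gives, for each $i$ and each Borel set $\omega\subset D_\delta$,
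\begin{equation}\label{eq:paste}
\oZ^\psi(K_\delta)(\omega)=\int\oZ_\gamma(L_\delta)(\vartheta_i\omega)\,\psi(\gamma\vartheta_i)\d\gamma .
\end{equation}
The same holds with $B$ in place of $K_\delta$ and $L_\delta$. Summing over $i$, we obtain
\begin{equation}\label{eq:upper}
N\,|\oZ^\psi(K_\delta)|(D_\delta)\le\int\sup_{L\in\mathcal K(2)}\|\oZ(\gamma L)\|\,\max_{\vartheta\in\on}|\psi(\gamma\vartheta)|\d\gamma<\infty .
\end{equation}

Let $m_\delta=(\oZ^\psi(K_\delta)-\oZ^\psi(B))(D_\delta)$. Put $G_\gamma(v)=\eta(v)\psi(\gamma\vartheta_v)$, where $\eta$ is continuous, equals $1$ on $V$, and has compact support in the open hemisphere. The measure $\oZ_\gamma(L_\delta)-\oZ_\gamma(B)$ is concentrated on $\bigcup_i\vartheta_iD_\delta$, and its norm is bounded locally uniformly in $\gamma$. On $\vartheta_iD_\delta$, the function $G_\gamma$ differs from $\psi(\gamma\vartheta_i)$ by a uniform $o(1)$. Hence \eqref{eq:paste} yields
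\[
Nm_\delta=\int\langle\oZ_\gamma(L_\delta)-\oZ_\gamma(B),G_\gamma\rangle\d\gamma+o(1).
\]
The integral tends to $0$ by weak$^*$ continuity and dominated convergence. Therefore
\begin{equation}\label{eq:null}
m_\delta=o(\delta^d).
\end{equation}

\emph{Step 3: absolute continuity.} Let $K\in\kp$ and $u\in\sn$ be arbitrary, and write $E_u=\kappa B$ with $\kappa$ positive definite. Then $B$ osculates $\kappa^{-1}K$ at $u_0=\hat\kappa(u)$. Apply \eqref{eq:upper} to this body, with $\psi=\varphi_\kappa$ and $\varepsilon=1/2$, and use locality on $D_{\delta/2}$. By \eqref{eq:shift}, the upper density of $|\oZ^\varphi(K)|$ with respect to $\sigma$ at $u$ is at most a number $C_\varphi(E_u)$, where $C_\varphi$ is locally bounded on the space of centered ellipsoids. As this holds at every $u$, the measure $\oZ^\varphi(K)$ is absolutely continuous, and its density is bounded in absolute value by $C_\varphi(E_u)$.

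\emph{Step 4: the density.} Return to the setting of Step 2. The osculating ellipsoids of $K_\delta$ tend uniformly to $B$. By Step 3, for small $\delta$ the densities of $\oZ^\psi(K_\delta)$ and $\oZ^\psi(B)$ are bounded by a constant independent of $\varepsilon$. With $r=(1-\varepsilon)\delta$, locality on $D_r$ and this bound on $D_\delta\setminus D_r$ give
\[
|\oZ^\psi(K)(D_r)-\oZ^\psi(B)(D_r)|\le|m_\delta|+C\varepsilon\delta^d .
\]
By \eqref{eq:null}, and since $\varepsilon$ is arbitrary, the left side is $o(r^d)$.

In the setting of Step 3, this says that $\oZ^\varphi(K)$ and $\oZ^\varphi(E_u)$ differ by $o(r^d)$ on the sets $\hat\kappa^{-1}(D_r)$. These sets shrink regularly to $u$. Hence the density of $\oZ^\varphi(K)$ equals $\lambda(E_u,u)$ at each of its Lebesgue points.
\end{proof}

Now let $\oZ$ be rotation equivariant. Choose non-negative functions $\varphi_i\in C_c^\infty(\gl)$ of integral one that are invariant under conjugation by $\on$ and whose supports shrink to the identity. Set $\oZ_i=\oZ^{\varphi_i}$. Since $\oZ_{\vartheta\gamma}=\oZ_\gamma$ for $\vartheta\in\on$, it follows from \eqref{eq:shift} that $\oZ_i$ is rotation equivariant. It is $q$-homogeneous if $\oZ$ is. Moreover,
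\begin{equation}\label{eq:approx}
\oZ_i(K)\to\oZ(K)\ \text{ weak}^*,\qquad \sup_i\sup_{K\in\mathcal K(R)}\|\oZ_i(K)\|<\infty .
\end{equation}

\begin{lemma}\label{l:form}
There are smooth functions $\alpha_j^i,\beta_j^i$ on $(0,\infty)\times\rp$ such that the density of $\oZ_i$ is
\[
\Lambda_i(u,t,sw,A)=\sum_j\big(\alpha_j^i(t,s)P_j(A,w)+\beta_j^i(t,s)Q_j(A,w)\big)
\]
for all $s\ge0$ and all unit vectors $w\in u^\perp$.
\end{lemma}

\begin{proof}
Every jet is realized by an ellipsoid, so $\Lambda=\Lambda_i$ is $\on$ invariant. Let $K\in\kp$ and $\xi\in\R^n\setminus\{0\}$, and let $\xi^u$ be the projection of $\xi$ to $u^\perp$. For small $|\varepsilon|$ and large $k$, the functions $h_K-\varepsilon k^{-2}\cos(k\langle\xi,u\rangle)$ define bodies in $\kp$. They converge to $h_K$ in $C^1$, and their matrices $W$ are
\[
W+\varepsilon\cos(k\langle\xi,u\rangle)\,\xi^u\otimes\xi^u+O(1/k).
\]
Weak$^*$ continuity and the Riemann--Lebesgue lemma give
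\[
\frac1{2\pi}\int_0^{2\pi}\Lambda\big(u,h,p,A+\varepsilon h^{-1}\cos(y)\,\xi^u\otimes\xi^u\big)\d y=\Lambda(u,h,p,A).
\]
Differentiating twice at $\varepsilon=0$ shows that $\Lambda$ is affine in $A$ along every line with a rank-one direction.

Fix $u,t,s,w$ and an orthonormal basis of $u^\perp$ beginning with $w$. On positive diagonal matrices, $\Lambda$ is multi-affine and symmetric in the last $d-1$ entries. By \eqref{eq:diag}, it agrees there with a unique linear combination of the $P_j$ and $Q_j$. The coefficients are smooth in $(t,s)$. By invariance, they do not depend on $u$, $w$, or the basis.

Let $G(A)$ be the difference of $\Lambda$ and this combination. It vanishes if $w$ is an eigenvector of $A$. At such a matrix $A_0$ the differential of $G$ vanishes too. Indeed, $G$ is invariant under the map that fixes $w$ and is $-I$ on $w^\perp$, and this map fixes $A_0$ and reverses the directions $w\otimes z+z\otimes w$ with $z\perp w$.

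Now write an arbitrary $A>0$ in block form with respect to $\R w\oplus w^\perp$:
\[
A=\begin{pmatrix}a&z^t\\ z&A'\end{pmatrix}=A_0+r\,\xi\otimes\xi,\qquad A_0=\begin{pmatrix}a-r&0\\0&A'-zz^t/r\end{pmatrix},\quad \xi=w+\frac zr .
\]
For $r<a$ close to $a$, the matrix $A_0$ is positive definite. Since $G$ is affine on the segment from $A_0$ to $A$, we conclude that $G(A)=0$.
\end{proof}

\section{Construction of the valuations}\label{s:constr}

Fix $q\in\R$ and data $c$, $a=(a_j)$, $b=(b_j)$ as in Theorem \ref{th:main}. Denote the right side of \eqref{eq:main} by $\langle\oZ[c,a,b](K),g\rangle$. Put $b_{-1}=b_d=0$ and define, almost everywhere on $\rp$,
\begin{align}
\alpha_j&=c\,\delta_{j0}+a_j-(1+s^2)b_j'+\frac{j\,b_{j-1}-(d-1-j)b_j}{s}+(q-j)s\,b_j,\label{eq:alpha}\\
\beta_j&=b_j'+\frac{j\,b_j-(d-1-j)b_{j+1}}{s}.\label{eq:beta}
\end{align}
These functions are locally bounded on $\rp$.

\begin{lemma}\label{l:div}
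For $K\in\kp$, the functional $\oZ[c,a,b](K)$ is given by a bounded density with respect to $\sigma$. Almost everywhere on $\{s>0,\ \nabla s\ne0\}$, this density is
\begin{equation}\label{eq:density}
h^q\sum_j\big(\alpha_j(s)P_j(A,w)+\beta_j(s)Q_j(A,w)\big).
\end{equation}
If all $b_j$ belong to $C^1(\rp)$, then \eqref{eq:density} holds everywhere. In that case, at $s=0$ we read $b_j(s)/s$ as $b_j'(0)$, and $w$ is arbitrary. Finally, $\nabla s=Aw-(1+s^2)w$ where $s>0$.
\end{lemma}

\noindent The proof is an integration by parts; see Appendix \ref{app}.

\begin{proposition}\label{p:construction}
$\oZ[c,a,b]$ is a local, rotation equivariant, $q$-homogeneous valuation with values in $M(\sn)$, and it determines $c,a,b$. Its values are all non-negative if and only if $\alpha_j\ge0$ and $\beta_j\ge0$ almost everywhere, for every $j$.
\end{proposition}

\begin{proof}
Write $\oZ=\oZ[c,a,b]$ and let $g\in C^1(\sn)$. Since $a_j(0)=b_j(0)=0$, the integrands in \eqref{eq:main} are continuous on $\{\langle x,u\rangle>0\}$. Hence $\langle\oZ(K),g\rangle$ is a continuous valuation in $K$, and it depends only on the values of $h_K$ near the support of $g$. Equivariance and homogeneity follow from \eqref{eq:Tsmooth} and continuity.

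Let $K\in\kp\cap\mathcal K(R)$ have a non-constant real analytic support function. Then $s^2$ is analytic, vanishes at a maximum point of $h$, and is not identically zero. So $\nabla(s^2)\ne0$ almost everywhere, and \eqref{eq:density} holds almost everywhere. We have $s\le R^2$. By \eqref{eq:PQ}, we have $0\le P_j\le e_j(A)$ and $0\le Q_j\le e_{j+1}(A)$. Also, $\int e_j(W)\d\sigma$ is a constant multiple of the $j$-th intrinsic volume of $K$. Therefore
\[
|\langle\oZ(K),g\rangle|\le C(R)\,\|g\|_\infty .
\]
By approximation, such a bound holds on every set $\mathcal K(R)$. Thus $\oZ(K)$ is a measure, and the properties above extend from $C^1(\sn)$ to $C(\sn)$. The same approximation shows that $\oZ\ge0$ if all $\alpha_j,\beta_j\ge0$.

Conversely, let $s_0>0$ be a Lebesgue point of all $\alpha_j$ and $\beta_j$. Let $E$ be an ellipsoid with jet $(1,s_0w,A)$ at $u$, where $Aw\ne(1+s_0^2)w$. Then $s$ is a submersion near $u$. So $u$ is a Lebesgue point of the density of $\oZ(E)$, with value $\sum_j(\alpha_j(s_0)P_j+\beta_j(s_0)Q_j)$.

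If $\oZ\ge0$, this sum is non-negative for these $A$, and hence for all $A>0$. A multi-affine polynomial that is non-negative on the positive orthant has non-negative coefficients, as one sees by sending each variable to $0$ or $\infty$. By \eqref{eq:diag}, we get $\alpha_j(s_0),\beta_j(s_0)\ge0$.

If $\oZ=0$, it follows that $\alpha_j=\beta_j=0$ almost everywhere. Now \eqref{eq:beta} is equivalent to
\begin{equation}\label{eq:hardy}
\frac{b_j(s)}s=\int_0^1y^j\Big(\beta_j(ys)+(d-1-j)\frac{b_{j+1}(ys)}{ys}\Big)\d y .
\end{equation}
Downward induction gives $b=0$. Then \eqref{eq:alpha} and $a_j(0)=0$ give $c=0$ and $a=0$.
\end{proof}

\section{Characterization of homogeneous local maps}\label{s:class}

Let $\oZ$ be local, rotation equivariant, and $q$-homogeneous. The coefficients in Lemma \ref{l:form} then have the form $t^q\alpha_j^i(s)$ and $t^q\beta_j^i(s)$.

We will test $\oZ$ on surfaces along which $s$ is constant. Fix $S>0$ and orthogonal unit vectors $e,u_0$, and let $\tau(u)=\arcsin\langle e,u\rangle$. Choose a cap $U$ about $u_0$ with $S|\tan\tau|\le1/2$ on $\overline U$. For $0\le s\le S$, the function $h_s=\exp(s\tau)$ has jet
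\begin{equation}\label{eq:spiral}
p=sw,\qquad A_s=(1+s^2)\,w\otimes w+(1-s\tan\tau)(I-w\otimes w),
\end{equation}
where $w=\nabla\tau$. Since $A_s\ge I/2$, the measures $\oZ(h_s)$ and $\oZ_i(h_s)$ on $U$ are defined by Subsection \ref{ss:local}. They depend weak$^*$ continuously on $s\in[0,S]$.

\begin{lemma}\label{l:bound}
The functions $\alpha_j^i$ and $\beta_j^i$ are bounded on $[0,S]$, uniformly in $i$.
\end{lemma}

\begin{proof}
Let $\xi_1=e,\xi_2,\dots,\xi_d$ be an orthonormal basis of $u_0^\perp$. The functions $\langle\xi_l,u\rangle$ are coordinates on $U$. Put
\[
h_{s,k}=h_s\exp\Big(-\frac1{4k^2}\sum_{l=1}^d\cos(k\langle\xi_l,u\rangle)\Big),\qquad
A_{s,y}=A_s+\frac14\sum_{l=1}^d\cos(y_l)\,\xi_l^u\otimes\xi_l^u .
\]
Then $h_{s,k}\to h_s$ in $C^1(\overline U)$. The matrix $A$ of $h_{s,k}$ is $A_{s,y}+O(1/k)$, where $y_l=k\langle\xi_l,u\rangle$, and $A_{s,y}\ge I/4$. By \eqref{eq:approx}, the norms $\|\oZ_i(h_{s,k})\|$ are bounded independently of $i$, $s$, and large $k$. Letting $k\to\infty$ with $i$ and $s$ fixed, we obtain
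\[
\int_U\int_{[0,2\pi]^d}\Big|\sum_j\big(\alpha_j^i(s)P_j+\beta_j^i(s)Q_j\big)(A_{s,y},\nabla\tau)\Big|\d y\d\sigma\le C,
\]
with $C$ independent of $i$ and $s$.

At $u_0$, the matrices $A_{s,y}$ fill a box of diagonal matrices. By \eqref{eq:diag}, the left side is therefore a norm of the coefficient vector in $\R^{2d}$. This norm depends continuously on $s\in[0,S]$, and the claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{p:construction}, it remains to find data with $\oZ=\oZ[c,a,b]$.

\emph{Step 1: the maps $\oZ_i$.} Define $b^i_{d-1},\dots,b^i_0$ successively by \eqref{eq:hardy}, with $\beta_j^i$ in place of $\beta_j$. These functions are smooth on $\rp$ and vanish at $0$. By Lemma \ref{l:bound}, the quotients $b_j^i(s)/s$ are locally bounded uniformly in $i$. By \eqref{eq:beta}, so are the derivatives of the $b_j^i$.

Lemma \ref{l:div} shows that $\oZ_i-\oZ[0,0,b^i]$ has density $h^q\sum_j\tilde a_j^i(s)P_j(A,w)$. The functions $\tilde a_j^i$ are continuous on $\rp$ and locally bounded uniformly in $i$. At $s=0$ this density does not depend on $w$. On diagonal matrices it is therefore symmetric in $A_1,\dots,A_d$. By \eqref{eq:diag} it is also independent of $A_1$, so it is constant. Thus $\tilde a_j^i(0)=0$ for $j\ge1$. With $c^i=\tilde a_0^i(0)$ and $a_j^i=\tilde a_j^i-c^i\delta_{j0}$, we obtain
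\[
\oZ_i=\oZ[c^i,a^i,b^i]
\]
on $\kp$, and hence on $\ko$.

\emph{Step 2: the limit.} By the Arzel\`a--Ascoli theorem, we may assume that $c^i\to c$ and that $b_j^i\to b_j$ locally uniformly. Here $b_j$ is locally Lipschitz on $\rp$ and $b_j(0)=0$. By Proposition \ref{p:construction}, the map $\oZ'=\oZ-\oZ[c,0,b]$ is local. By \eqref{eq:main} and \eqref{eq:approx},
\begin{equation}\label{eq:limit}
\langle\oZ[0,a^i,0](K),g\rangle\to\langle\oZ'(K),g\rangle\qquad(K\in\ko,\ g\in C^1(\sn)).
\end{equation}
For $g\in C_c^1(U)$, this and \eqref{eq:spiral} give
\[
\sum_ja_j^i(s)\binom{d-1}j\int_Ug\,h_s^q\,(1-s\tan\tau)^j\d\sigma\longrightarrow\langle\oZ'(h_s),g\rangle .
\]
For $0<s_0<S$, the functions $(1-s_0\tan\tau)^j$ are linearly independent on $U$. So we can choose $d$ test functions for which the matrix of the above integrals is invertible for all $s$ near $s_0$. Solving the linear system shows that $a_j^i(s)$ converges, for these $s$, to a continuous function of $s$.

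Since $s_0$ and $S$ are arbitrary, $a_j^i$ converges pointwise on $\rp$. The limit $a_j$ is locally bounded on $\rp$, continuous on $(0,\infty)$, and zero at $0$. Dominated convergence in \eqref{eq:limit} gives
\begin{equation}\label{eq:rest}
\oZ'(K)=h^q\sum_ja_j(s)P_j(A,w)\,\sigma\qquad(K\in\kp).
\end{equation}

\emph{Step 3: continuity at $0$.} Let $s_k\to0^+$ be such that $a_j(s_k)\to l_j$ for every $j$. We must show that all $l_j$ vanish.

Let $\zeta\in C_c^\infty((0,\infty))$ satisfy $0\le\zeta\le1$ and $\zeta'\ge-1/2$. Let $r$ be the spherical distance from a fixed point, and put
\[
\log h=-s_k^2\int_{r/s_k}^\infty\zeta(y)\d y .
\]
For large $k$ this function is smooth on $\sn$ and vanishes outside a cap of radius $O(s_k)$. We have $s=s_k\zeta(r/s_k)$. The eigenvalue of $A$ in the direction $w=\nabla r$ is $1+s^2+\zeta'(r/s_k)\ge1/2$, and the other eigenvalues equal $1+s\cot r\ge1$.

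Place at least $c_1s_k^{-d}$ rotated copies of this perturbation on disjoint caps, where $c_1>0$ depends only on $\zeta$. We obtain bodies $L_k\in\kp$ with $L_k\to B$. Hence $\oZ'(L_k)(\sn)\to\oZ'(B)(\sn)=0$. By \eqref{eq:rest}, all copies contribute the same amount and the rest of the sphere contributes nothing. Each copy therefore contributes $o(s_k^d)$. Substituting $r=s_ky$ and using that the $a_j$ are bounded near $0$, we find
\begin{equation}\label{eq:profile}
\int_0^\infty\sum_j\binom{d-1}j\,a_j\big(s_k\zeta(y)\big)\Big(1+\frac{\zeta(y)}y\Big)^jy^{d-1}\d y\longrightarrow0 .
\end{equation}

Let $0<y_1<y_2$, and let $\varepsilon>0$ be small. Choose two such functions $\zeta_1,\zeta_2$ that agree on $[y_2,\infty)$ and satisfy $\zeta_m=0$ on $(0,y_m-\varepsilon]$ and $\zeta_m=1$ on $[y_m,y_2]$. This is possible because $\zeta'$ is restricted only from below. Subtracting the two relations \eqref{eq:profile} gives
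\[
\Big|\int_{y_1}^{y_2}\sum_j\binom{d-1}j\,l_j\Big(1+\frac1y\Big)^jy^{d-1}\d y\Big|\le C\varepsilon,
\]
with $C$ independent of $\varepsilon$. So the integral vanishes for all $y_1<y_2$, which forces $l_j=0$ for every $j$.

Thus the $a_j$ are continuous on $\rp$. By \eqref{eq:rest} and continuity, $\oZ'=\oZ[0,a,0]$, and hence $\oZ=\oZ[c,a,b]$.
\end{proof}

\section{Dual curvature measures and dual area measures}\label{s:dual}

\subsection{Facet supported maps}
For a continuous function $F\colon(0,\infty)\times\rp\to\R$, define
\[
\langle\oC_F(K),g\rangle=\int_\sn g(\nu_K(v))\,F(\rho_K(v),s_K(v))\d\sigma(v).
\]
By radial projection, this is the integral of $g(u)F(|x|,s)|x|^{-n}\langle x,u\rangle$ with respect to the support measure $\Theta_{n-1}(K,\cdot)$, that is, with respect to surface area on $\partial K$. By the properties of support measures \cite[Section 4.2]{Schneider}, $\oC_F$ is a local, rotation equivariant, facet supported valuation. For $K\in\kp$ its density is
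\begin{equation}\label{eq:CF}
F\big(h\sqrt{1+s^2},s\big)\,(1+s^2)^{-n/2}\det A .
\end{equation}

\begin{lemma}\label{l:facet}
If $\oZ$ is local, rotation equivariant, and facet supported, then $\oZ_i=\oC_{F_i}$ for some continuous function $F_i$.
\end{lemma}

\begin{proof}
The map $\hat\gamma$ sends the facet normals of $\gamma\Pi$ to those of $\Pi$. Hence $\oZ_i$ is facet supported.

Let $t,s>0$ and let $A\ge0$ be singular. Let $E$ be the ellipsoid \eqref{eq:ellipsoid} with jet $(t,sw,A)$ at $u_0$, so that $\dim E\le n-1$. Choose a cap $V$ about $u_0$ and a polytope $\Pi_0\in\ko$ such that $h_E>h_{\Pi_0}$ and $\nabla h_E\ne0$ on $\overline V$. Let $\Pi_k\subset E$ be polytopes converging to $E$. For large $k$, a face of $\conv(\Pi_k\cup\Pi_0)$ with a normal in $V$ is a proper face of $\Pi_k$, and so has dimension at most $n-2$. By continuity, $\oZ_i(\conv(E\cup\Pi_0))$ vanishes on $V$.

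Let $E_\varepsilon$ be the ellipsoid obtained by replacing $A$ with $A+\varepsilon I$. On $V$, the measure $\oZ_i(\conv(E_\varepsilon\cup\Pi_0))$ equals $\oZ_i(E_\varepsilon)$. By Lemma \ref{l:form}, its density converges uniformly on $V$ as $\varepsilon\to0$, and by weak$^*$ continuity the limit is zero. Evaluating at $u_0$, we see that $\sum_j(\alpha_j^iP_j+\beta_j^iQ_j)$ vanishes for every singular $A\ge0$.

By \eqref{eq:diag}, only the term with $Q_{d-1}=\det A$ remains. This extends to $s=0$ by continuity. The claim now follows from \eqref{eq:CF} and the density of $\kp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:facet}]
Sufficiency was noted above. Conversely, Lemma \ref{l:facet} and homogeneity give $\oZ_i=\oC_{F_i}$ with $F_i(r,s)=r^qf_i(s)$. By Lemma \ref{l:bound}, the functions $f_i$ are locally bounded uniformly in $i$.

Fix a non-negative $g\in C_c(U)$ with $g\ne0$. By \eqref{eq:spiral} and \eqref{eq:CF}, we have $\langle\oZ_i(h_s),g\rangle=f_i(s)m(s)$, where $m$ is positive and continuous on $[0,S]$ and independent of $i$. Hence $f_i(s)$ converges to $\langle\oZ(h_s),g\rangle/m(s)$, which is continuous on $[0,S]$. Since $S$ is arbitrary, $f_i$ converges pointwise on $\rp$ to a continuous function $f$. Dominated convergence completes the proof.
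\end{proof}

\subsection{Extension to star bodies}
The next result needs no homogeneity. It characterizes the dual Orlicz curvature measures (cf.\ \cite{ZXY}).

\begin{theorem}\label{th:orlicz}
For $\oZ\colon\ko\to M(\sn)$, the following are equivalent.
\begin{enumerate}
\item $\oZ$ is local, rotation equivariant, and facet supported, and $K\mapsto\oZ(K)(\sn)$ extends to a continuous valuation on star bodies.
\item There is a continuous function $\theta\colon(0,\infty)\to\R$ such that
\[
\langle\oZ(K),g\rangle=\int_\sn g(\nu_K(v))\,\theta(\rho_K(v))\d\sigma(v)
\]
for all $K\in\ko$ and $g\in C(\sn)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (2) holds, then $\oZ$ has the form $\oC_F$, and $L\mapsto\int\theta(\rho_L)\d\sigma$ is the required extension.

Assume (1), and regard the extension $\mathrm V$ as a functional of the radial function. Averaging over $\on$ does not change its values on $\ko$, so we may take $\mathrm V$ to be rotation invariant. By \cite{Vi,TV17}, every continuous, rotation invariant, real-valued valuation on the non-negative functions in $C(\sn)$ has the form $\rho\mapsto\int\theta(\rho)\d\sigma$ with $\theta$ continuous. Apply this to $\rho\mapsto\mathrm V(\rho+\varepsilon)$ for every $\varepsilon>0$. It follows that $\mathrm V(\rho)=\int\theta(\rho)\d\sigma$ for all positive $\rho$, where $\theta(r)=\oZ(rB)(\sn)/\sigma(\sn)$.

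Subtract from $\oZ$ the map in (2) defined by this $\theta$. We may then assume that $\oZ(K)(\sn)=0$ for all $K$, and we must show that $\oZ=0$. Push-forwards preserve total mass, so the maps $\oZ_i=\oC_{F_i}$ of Lemma \ref{l:facet} have total mass zero as well. Balls give $F_i(r,0)=0$. For $0<t<r$, the truncated ball $\{x\in rB:x_n\le t\}$ then gives
\[
\int_0^{\arccos(t/r)}F_i\Big(\frac t{\cos y},\tan y\Big)\sin^{d-1}y\d y=0 .
\]
Varying $r$ shows that the integrand vanishes for all $t>0$ and $0<y<\pi/2$. Hence $F_i=0$, and $\oZ=0$ by \eqref{eq:approx}.
\end{proof}

Evaluation on balls shows that the map in (2) is $q$-homogeneous exactly when $\theta(r)=\theta(1)r^q$. This proves Theorem \ref{th:char}.

Neither of the last two conditions in Theorem \ref{th:char} can be omitted. For the extension property, see Theorem \ref{th:facet}. For facet support, note that every $\oZ[0,0,b]$ has total mass zero.

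\subsection{Radial locality}
On star bodies, locality refers to radial functions \cite{ILTV}. Call $\oZ\colon\ko\to M(\sn)$ \emph{radially determined} if $\oZ(K)$ and $\oZ(L)$ have the same restriction to every open set on which $\rho_K=\rho_L$. Polarity $K\mapsto K^\circ$ is a rotation equivariant, involutive homeomorphism of $\ko$, and $h_{K^\circ}=1/\rho_K$. Theorem \ref{th:main} therefore gives the following.

\begin{corollary}
A map $\oZ\colon\ko\to M(\sn)$ is weak$^{\,*}$ continuous, radially determined, rotation equivariant, and $q$-homogeneous if and only if $\oZ(K)=\oZ[c,a,b](K^\circ)$ for some data $c,a,b$, where the right side is formed with the exponent $-q$.
\end{corollary}

\noindent
The first term of \eqref{eq:main} becomes $c\,\rho_K^q\,\sigma$, a multiple of the $q$-th dual area measure. Thus the one constant that appears for star bodies in \cite{ILTV} is joined, for convex bodies, by $2(n-1)$ free functions.

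\subsection{Two closing examples}
Let $S_1(K)$ be the first area measure of $K$. For $K\in\kp$, the density of $h_K^{q-1}S_1(K)$ is a positive multiple of $h^q(P_1+Q_0)$. Take $b_0(s)=\max\{0,1-|s-1|\}$ and $b_j=0$ for $j\ge1$. Then only $\alpha_0$, $\alpha_1$, and $\beta_0$ can be non-zero, and they are bounded. Hence
\[
K\mapsto\oZ[0,0,b](K)+C\big(h_K^q\,\sigma+h_K^{q-1}S_1(K)\big)
\]
is non-negative for large $C$, and it has all the properties in Theorem \ref{th:main}. Its density jumps at $s=1$. So, even for non-negative valuations, weak$^*$ continuity does not force the density to depend continuously on the jet.

Without homogeneity, there need not be a density at all. The map $K\mapsto S_1(\conv(K\cup B))$ is local and rotation equivariant. If $K\in\kp$ and $h_K$ takes the value $1$ at a non-critical point, then this measure has a singular part on $\{h_K=1\}$. Apart from Theorem \ref{th:orlicz}, the classification of non-homogeneous local maps is left open here.

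\appendix
\section{Proof of Lemma \ref{l:div}}\label{app}

Let $K\in\kp$ and put $Y_j=b_j(s)T_j(A)w$. The map $p\mapsto b_j(|p|)\,p/|p|$ is locally Lipschitz, and it is of class $C^1$ if $b_j$ is. So $Y_j$ is a Lipschitz vector field, and it is of class $C^1$ in the second case. By \eqref{eq:Tsmooth} and the divergence theorem, $\oZ[c,a,b](K)$ has the bounded density
\begin{equation}\label{eq:parts}
h^q\Big(c+\sum_j\big(a_jP_j+q\,s\,b_jP_j+\dv Y_j\big)\Big).
\end{equation}

We have $\nabla p=A-I-p\otimes p$. Hence $\nabla s=Aw-(1+s^2)w$ where $s>0$. Since $W$ is a Codazzi tensor, $T_j(W)$ is divergence free \cite{Reilly}. Write $Y_j=h^{-j}(b_j(s)/s)\,T_j(W)p$. The product rule and \eqref{eq:traces} give
\begin{align*}
\dv Y_j&=-j\,s\,b_jP_j+\Big(b_j'-\frac{b_j}s\Big)\langle\nabla s,T_j(A)w\rangle+\frac{b_j}s\tr\big(T_j(A)\nabla p\big)\\
&=\Big(b_j'-\frac{b_j}s\Big)\big(Q_j-(1+s^2)P_j\big)\\
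&\qquad+\frac{b_j}s\big((j+1)e_{j+1}-(d-j)e_j\big)-(j+1)\,s\,b_jP_j .
\end{align*}
The chain rule used here is valid almost everywhere on $\{s>0,\ \nabla s\ne0\}$, because on this set preimages of null sets under $s$ are null. If $b_j\in C^1(\rp)$, it is valid wherever $s>0$. At points with $s=0$ we then have $\dv Y_j=b_j'(0)\tr(T_j(A)(A-I))$, which agrees with the formula for every $w$.

Insert this formula in \eqref{eq:parts}, express $e_j$ and $e_{j+1}$ by \eqref{eq:PQ}, and collect the coefficients of $P_j$ and $Q_j$. The result is \eqref{eq:density}, with $\alpha_j$ and $\beta_j$ given by \eqref{eq:alpha} and \eqref{eq:beta}.\qed

\begin{thebibliography}{99}

\bibitem{Alesker99} S. Alesker, Continuous rotation invariant valuations on convex sets, \emph{Ann. of Math. (2)} 149 (1999), 977--1005.

\bibitem{Alesker01} S. Alesker, Description of translation invariant valuations on convex sets with solution of P.~McMullen's conjecture, \emph{Geom. Funct. Anal.} 11 (2001), 244--272.

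\bibitem{BCO} J. M. Ball, J. C. Currie, and P. J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, \emph{J. Funct. Anal.} 41 (1981), 135--174.

\bibitem{CLM} A. Colesanti, M. Ludwig, and F. Mussnig, The Hadwiger theorem on convex functions, I, \emph{Geom. Funct. Anal.} 34 (2024), 1839--1898.

\bibitem{HP} C. Haberl and L. Parapatits, Valuations and surface area measures, \emph{J. Reine Angew. Math.} 687 (2014), 225--245.

\bibitem{Hadwiger} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{HLYZ} Y. Huang, E. Lutwak, D. Yang, and G. Zhang, Geometric measures in the dual Brunn--Minkowski theory and their associated Minkowski problems, \emph{Acta Math.} 216 (2016), 325--388.

\bibitem{HS} D. Hug and R. Schneider, Local tensor valuations, \emph{Geom. Funct. Anal.} 24 (2014), 1516--1564.

\bibitem{ILTV} J. S. Ib\'a\~nez-Marcos, M. Ludwig, P. Tradacete, and I. Villanueva, Measure-valued valuations on star bodies, arXiv:2606.30538.

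\bibitem{Klain} D. Klain, Invariant valuations on star-shaped sets, \emph{Adv. Math.} 125 (1997), 95--113.

\bibitem{KnoerrPoly} J. Knoerr, Polynomial local functionals on convex functions, arXiv:2512.15402.

\bibitem{KnoerrInt} J. Knoerr, Integral representation of polynomial local functionals on convex functions, arXiv:2604.24485.

\bibitem{KnoerrArea} J. Knoerr, Translation invariant area measures on convex bodies, arXiv:2605.30927.

\bibitem{Lutwak} E. Lutwak, Dual mixed volumes, \emph{Pacific J. Math.} 58 (1975), 531--538.

\bibitem{LYZ} E. Lutwak, D. Yang, and G. Zhang, $L_p$ dual curvature measures, \emph{Adv. Math.} 329 (2018), 85--132.

\bibitem{Reilly} R. C. Reilly, Variational properties of functions of the mean curvatures for hypersurfaces in space forms, \emph{J. Differential Geom.} 8 (1973), 465--477.

\bibitem{Schneider75} R. Schneider, Kinematische Ber\"uhrma\ss e f\"ur konvexe K\"orper, \emph{Abh. Math. Sem. Univ. Hamburg} 44 (1975), 12--23.

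\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: the Brunn--Minkowski Theory}, second expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SW} J. Schuhmacher and T. Wannerer, Translation invariant curvature measures of convex bodies, arXiv:2601.14193.

\bibitem{TV17} P. Tradacete and I. Villanueva, Radial continuous valuations on star bodies, \emph{J. Math. Anal. Appl.} 454 (2017), 995--1018.

\bibitem{TV18} P. Tradacete and I. Villanueva, Continuity and representation of valuations on star bodies, \emph{Adv. Math.} 329 (2018), 361--391.

\bibitem{Vi} I. Villanueva, Radial continuous rotation invariant valuations on star bodies, \emph{Adv. Math.} 291 (2016), 961--981.

\bibitem{Zahle} M. Z\"ahle, Integral and current representation of Federer's curvature measures, \emph{Arch. Math. (Basel)} 46 (1986), 557--567.

\bibitem{ZXY} B. Zhu, S. Xing, and D. Ye, The dual Orlicz--Minkowski problem, \emph{J. Geom. Anal.} 28 (2018), 3829--3855.

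\end{thebibliography}

\end{document}
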